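\documentclass[twocolumn,pre]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Sharp Second Laws for Information Reservoirs That Can Be Reread}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The second law for an information reservoir is usually derived for a tape that passes a machine once and is moved for free. We derive a master fluctuation theorem for an arbitrary autonomous machine that moves on a $d$-dimensional memory and can return to symbols it has written. It bounds the information processing entropy production from below in terms of the rate at which fresh cells are reached. For a tape, this bound is optimal for all parameters. The largest work per step obtainable from a memory with a small free energy $g$ per cell is asymptotically $g^2/8$ for $d=1$, $\pi g/\ln(1/g)$ for $d=2$, and $g$ times P\'olya's escape probability for $d\ge3$. For $d\le 2$, the current of written bits has no linear response. Letting a tape reverse therefore does not turn it into an ordinary reservoir, which answers a question of Barato and Seifert.
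\end{abstract}

\maketitle

The idea that an ordered memory can serve as a fuel goes back to Bennett \cite{benn82}, and it became the basis of a solvable model in the work of Mandal and Jarzynski \cite{mand12}. Barato and Seifert incorporated such information reservoirs into stochastic thermodynamics \cite{seif12} through a master fluctuation theorem (FT) \cite{bara14,bara14a}. The strongest of the three second laws that they obtained from it is
\begin{equation}
\dot s_1\equiv \dot s_m+u[H(p)-H(\epsilon)]\ge0 .
\label{old}
\end{equation}
Here $\dot s_m$ is the entropy flow into the ordinary reservoirs, $u$ is the rate at which fresh cells reach the machine, and $H$ is the Shannon entropy of the incoming ($\epsilon$) or outgoing ($p$) distribution of symbols. For a single bath with $k_BT\equiv1$, the extracted power is $\dot w=-\dot s_m$. Inequality (\ref{old}) does not say what it costs to sustain the rate $u$. The literature deals with the transport of the cells in three ways.

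Most often, an external agent moves the tape in one direction at no cost. In this setting, (\ref{old}) has been tightened by a relative entropy \cite{shir16}, extended to correlated and to individual sequences \cite{boyd16,merh}, and complemented by finite-time bounds \cite{chen26}. These results use the fact that a cell never returns once it has left. Which law holds for a machine that has to move itself, and hence sometimes steps back?

A second option is a tape that moves in both directions, with each returning bit drawn afresh from a fixed distribution \cite{bara13}. This approximation gives a model with an equilibrium state and a regular Onsager matrix. Whether reversal is enough to make a tape behave like an ordinary reservoir was left open in \cite{bara14}. Does the linear response survive if the tape remembers its bits?

Finally, the memory can be kept in full for a prescribed type of motion, as in Brownian computers \cite{benn82,stra15}. Closest to our work, Spinney, Prokopenko, and Chu \cite{spin18} calculated the net work of a particular demon that performs a biased random walk on a $d$-dimensional memory, and related it to the recurrence of the walk. A general machine, however, can remember its path, mark cells, and steer according to what it reads. Can it do better?

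This letter answers these questions for machines with any finite number of internal states. We begin with a two state head that converts the entire entropy difference in (\ref{old}) into work, up to a friction term. We then derive a master FT that contains the one of \cite{bara14}. It leads to a strengthened form of (\ref{old}) in any dimension, which shows that the two state head is optimal on a tape and determines the leading order of the maximum power for $d\ge2$.

Consider a head with internal states $A$ and $B$ at position $n$ on a tape. In a transition from $A$ to $B$, the symbol $x$ in cell $n$ is replaced by $y$, with rate $\kappa p(y)$. In the reverse transition, $y$ is replaced by $x$, with rate $\kappa\epsilon(x)$. The head hops from $(n,B)$ to $(n+1,A)$ with rate $\gamma_+$ and back with rate $\gamma_-<\gamma_+$. This dynamics is a variant of the lamplighter walk \cite{kaim83}. By local detailed balance, a forward hop dissipates $F\equiv\ln(\gamma_+/\gamma_-)$, and a transition from $A$ to $B$ dissipates $\ln[p(y)/\epsilon(x)]$. Both amounts are exchanged with a work reservoir.

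A cell may be rewritten many times, but the contributions of its intermediate symbols cancel. Only the original and the final symbol count, so that
\begin{equation}
\dot w=u[H(p)-H(\epsilon)-F].
\label{twostate}
\end{equation}
Let $a$ be the mean number of hops per time, counting both directions. For $\kappa\to\infty$ we have $u/a=\tanh(F/2)$ \cite{sm}, and hence
\begin{equation}
\dot s_1=uF=2u\artanh(u/a).
\label{twostate2}
\end{equation}
For small $F$, this head extracts almost $\ln 2$ from each blank bit. The one-way bound of \cite{shir16}, which is $(p-\epsilon)\ln[(1-p)/p]$ when $\epsilon$ and $p$ denote the probabilities of a $1$, stays below $0.28$ for $\epsilon=0$. That refinement of (\ref{old}) thus fails for two-way motion, and a different one is needed.

We now turn to a general machine. The cells sit on the lattice $\mathbb Z^d$ and each holds one of $K$ symbols. Initially, the symbols are independent with distribution $\epsilon$. The head has $M$ internal states and starts at the origin, in a state independent of the symbols. At position $n$ it covers the window $n+\Lambda$, where $\Lambda$ is a cube centered at the origin, possibly a single cell. The full state $z$ consists of the position, the internal state, and all symbols.

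A transition may change the internal state, shift the head by a unit vector $e$, and rewrite cells that are covered both before and after it. Transitions that shift the head are called hops. The rate $k(z,z')$ of each such move is an arbitrary time-independent function of the internal state and the covered symbols, and parallel channels count as different moves. We call the machine two-way if the reverse of every possible transition is also possible. Detailed balance is not assumed. For a two-way machine, the entropy flow $S_m$ is the sum of $\ln[k(z,z')/k(z',z)]$ over all transitions, including the hops.

For a trajectory of duration $T$, let $R$ be the set of cells that have been covered, and let $x_R$ and $y_R$ be their initial and final symbols. We write $r\equiv\langle|R|\rangle$, and $N$ for the mean number of hops. The outgoing distribution is defined such that $rp(y)$ is the mean number of cells in $R$ with final symbol $y$. The rates $u$, $a$, and $\dot s_m$ are the long-time limits of $r/T$, $N/T$, and $\langle S_m\rangle/T$. Whenever we use rates, we assume that these limits and the limit of $p$ exist, with $a>0$.

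The master FT involves an auxiliary process that runs backward from time $T$. It draws a symbol whenever it covers a cell for the first time, and it jumps with rates $\overline k_t$. Both the draws and the rates may depend on everything this process has seen so far, i.e., on the future of the original trajectory. We denote by $\mathcal Q(y_R)$ the product of the probabilities of its draws, and by $\mathcal P(x_R)$ and $P_0$ the initial probabilities of the symbols and of the internal state. With the escape rates $\lambda_t$ and $\overline\lambda_t$ of the two processes, we define
\begin{align}
\Omega\equiv{}&\ln\frac{MP_0\,\mathcal P(x_R)}{\mathcal Q(y_R)}
+\sum_{\rm jumps}\ln\frac{k(z_{t-},z_t)}{\overline k_t(z_t,z_{t-})}\nonumber\\
&+\int_0^T(\overline\lambda_t-\lambda_t)\,dt .
\label{omega}
\end{align}
If the reverse of every auxiliary trajectory is a possible trajectory, then \cite{sm}
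\begin{equation}
\langle\exp(-\Omega)\rangle=1 .
\label{ft}
\end{equation}
Otherwise the left hand side is at most one, so that $\langle\Omega\rangle\ge0$ in all cases.

First, for a one-way tape, suitable choices of $\mathcal Q$ and $\overline k$ reproduce the three second laws of \cite{bara14} and the inequality of \cite{shir16} \cite{sm}.

Second, for a two-way machine, we let $\overline k_t$ depend on the set of cells that are still to be visited. Let $\phi$ be any finitely supported function on $\mathbb Z^d$ with the symmetry of the cube, with $0\le\phi\le1$, and with $\phi=1$ on $\Lambda$. We set
\begin{align}
\mathcal E&\equiv\tfrac12\sum_i[\phi(i+e)-\phi(i)]^2,\nonumber\\
V&\equiv\tfrac12\sum_i|\phi(i+e)-\phi(i)|,
\end{align}
which do not depend on the unit vector $e$. Our main result is that $\Sigma\equiv\langle S_m\rangle+r[H(p)-H(\epsilon)]+\ln M$ is non-negative and obeys \cite{sm}
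\begin{equation}
r\le\sqrt{\mathcal E rN}+V\sqrt{N\Sigma/2}+\sum_i\phi(i)
\label{finite}
\end{equation}
for every $T$. In the long-time limit, (\ref{old}) is thus replaced by
\begin{equation}
\dot s_1\ge\frac{2u}{V^2}\left(\sqrt{u/a}-\sqrt{\mathcal E}\right)^2
\label{main}
\end{equation}
for every $\phi$ with $\mathcal E\le u/a$. The right hand side involves neither the size of the head nor its rates for reading and writing.

On a tape, the same derivation gives the stronger inequality
\begin{equation}
\dot s_1\ge2u\artanh(u/a)\qquad(d=1).
\label{one}
\end{equation}
By (\ref{twostate2}), it is approached for all $\epsilon$, $p$, and $0<u<a$. No stronger second law can be written in terms of these quantities. Both (\ref{one}) and its optimality extend to any stationary ergodic input if $H(\epsilon)$ is replaced by the entropy rate and windows of any size are allowed \cite{sm}. The function on the right hand side is familiar from bounds on the ordinary entropy production in terms of a current and an activity \cite{shir18,dech22}. Here it bounds the smaller quantity $\dot s_1$, and $u$ is not a current.

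For $d\ge2$, we optimize over $\phi$. As $\sigma\to0$, all machines with a given window and $\dot s_1\le\sigma a$ satisfy
\begin{equation}
\frac ua\le
\begin{cases}
[\pi+o(1)]/\ln(1/\sigma)& (d=2),\\
C_d+o(1)& (d\ge3),
\end{cases}
\label{high}
\end{equation}
where $C_d\equiv\inf_\phi\mathcal E$. From now on we take a window of one cell. Then $C_d$ is the probability that a simple random walk never returns, with $C_3\simeq0.66$ \cite{doyl84}, and both bounds in (\ref{high}) are attained by random walks \cite{sm}.

Third, we consider the usual entropy production, in which the memory enters as current times affinity \cite{bara14},
\begin{equation}
\dot s\equiv\dot s_m+u\sum_x[\epsilon(x)-p(x)]\ln\epsilon(x)=\dot s_1+uD_{KL}(p||\epsilon),
\label{usual}
\end{equation}
for strictly positive $\epsilon$. For this quantity, the best way to reach fresh cells can be identified in every dimension and at any distance from equilibrium. Let $b$ be the rate of all transitions of a two-way machine, hops or not. Then there is a walker with constant hopping rates $\gamma_j^\pm$ along the axes $j=1,\dots,d$, which add up to $b$, such that \cite{sm}
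\begin{align}
\dot s&\ge\dot s_\gamma\equiv\sum_j(\gamma_j^+-\gamma_j^-)\ln(\gamma_j^+/\gamma_j^-),\nonumber\\
u&\le u_\gamma\equiv\left[\int_{[-\pi,\pi]^d}\frac{d^d\vartheta}{(2\pi)^d}\frac1{\Gamma(\vartheta)}\right]^{-1},
\label{walk}
\end{align}
where $\Gamma\equiv\sum_j[\gamma_j^++\gamma_j^--2(\gamma_j^+\gamma_j^-)^{1/2}\cos\vartheta_j]$. These are the entropy production of the walker and the rate at which it finds fresh cells. At given $b$ and $\dot s$, neither internal memory nor marks on the cells offer any advantage over a biased random walk.

These bounds limit the power of an isothermal machine. Let $g\equiv\ln K-H(\epsilon)$ be the free energy per cell. We define $w_d(g)$ as the supremum of the work per hop $\dot w/a$ over all two-way machines and all $K$ and $\epsilon$ with this value of $g$. We find \cite{sm}
\begin{equation}
w_1(g)=\cosh F-1,\quad\text{where}\quad F+\sinh F=g,
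\label{w1}
\end{equation}
and, to leading order for $g\to0$,
\begin{equation}
w_d(g)\simeq
\begin{cases}
g^2/8&(d=1),\\
\pi g/\ln(1/g)&(d=2),\\
C_d\,g&(d\ge3).
\end{cases}
\label{power}
\end{equation}
The value (\ref{w1}) is approached on every tape. For $d\ge2$, the values (\ref{power}) are approached on dilute memories, in which a small fraction of the cells of a large alphabet carries the free energy. On weakly biased bits, at least half of these values can be reached. In the dilute limit, (\ref{walk}) also gives the exact maximum power at fixed $b$ for every $g$ and $d$, namely $\max_\gamma(gu_\gamma-\dot s_\gamma)$.

We can now settle the question of linear response. For bits, with $0<\epsilon<1$ and $p$ again the probabilities of a $1$, the current conjugate to the affinity $\ln[(1-\epsilon)/\epsilon]$ is $J\equiv u(p-\epsilon)$. Pinsker's inequality turns (\ref{usual}) into $\dot s\ge\dot s_1+2J^2/u$. On a tape, (\ref{one}) implies $\dot s_1\ge2u^2/a$. Minimizing over $u$ gives
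\begin{equation}
\dot s\ge3\left(2J^4/a\right)^{1/3}.
\label{fourthirds}
\end{equation}
The constant is optimal, as the two state head with $\epsilon=1/2$ and $u^3=aJ^2/2$ shows for $J/a\to0$. For $d=2$, combining $J^2\le u\dot s/2$ with (\ref{high}) gives, for $\dot s/a\to0$,
\begin{equation}
J^2\le[\pi/2+o(1)]\,\frac{a\dot s}{\ln(a/\dot s)} .
\label{logresp}
\end{equation}
In a linear response regime, forces of order $\delta$ lead to $\dot s=O(\delta^2)$ at bounded $a$. Both (\ref{fourthirds}) and (\ref{logresp}) then force $J=o(\delta)$. Hence, for $d\le2$, all Onsager coefficients of the bit current vanish, for every two-way machine. The non-zero coefficients in \cite{bara13} are a consequence of redrawing the returning bits. Physically, a head close to equilibrium keeps revisiting cells it has already used. For $d\ge3$, an unbiased head that relaxes the cells finds fresh ones at a finite rate and does respond linearly.

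To summarize, one master FT covers both one-way tapes and memories that can be reread. For the latter, it adds to the second law a cost of reaching fresh cells that holds for every two-way machine. This cost is exact on a tape, and it fixes the leading order of the maximum power in higher dimensions. A memory supports an ordinary linear response only from three dimensions on. For a binary memory in $d\ge2$, our results locate the maximum power between one half of (\ref{power}) and its full value. The precise prefactor in this case remains open.

\section*{Supplemental material}

Section \ref{s1} treats the two state head. The master FT is proved in Sec.~\ref{s2}, the bounds (\ref{finite})--(\ref{high}) in Sec.~\ref{s3}, and (\ref{walk}) in Sec.~\ref{s4}. Section \ref{s5} contains the machines that attain the bounds and the derivation of (\ref{w1}) and (\ref{power}).

\section{Work extracted by the two state head}
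\label{s1}

The total rate from $A$ to $B$ is $\kappa$ for any symbol, and so is the total rate from $B$ to $A$. Position and internal state thus form a Markov process of their own. Its stationary probability of $B$ is $(\kappa+\gamma_-)/(2\kappa+\gamma_++\gamma_-)$, which gives
\begin{equation}
u=\frac{\kappa(\gamma_+-\gamma_-)}{2\kappa+\gamma_++\gamma_-},\quad
a=\frac{\kappa(\gamma_++\gamma_-)+2\gamma_+\gamma_-}{2\kappa+\gamma_++\gamma_-}.
\end{equation}
Here $u$ equals the velocity, and $u/a\to\tanh(F/2)$ for $\kappa\to\infty$.

To include correlated tapes, let the rate from $B$ to $A$ be $\kappa\hat\epsilon(x|x_{n+1},\dots,x_{n+l})$, with any strictly positive conditional distribution $\hat\epsilon$. At a given cell $n>0$, the transitions $A\to B$ and $B\to A$ alternate. Between $A\to B$ and the next $B\to A$, cell $n$ is unchanged, so the two terms $\ln p$ cancel. Between $B\to A$ and the next $A\to B$, all cells from $n$ onward are unchanged, so the two terms $\ln\hat\epsilon$ cancel.

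Every cell therefore contributes a bounded amount to $S_m$. For a cell between the origin and the head, this amount is $\ln p-\ln\hat\epsilon$, with $p$ evaluated on the final symbol and $\hat\epsilon$ on the original symbols. The mean number of other visited cells is bounded. Thus
\begin{equation}
\dot w=u[H(p)+\langle\ln\hat\epsilon(x_0|x_1,\dots,x_l)\rangle-F].
\end{equation}
For $l=0$ and $\hat\epsilon=\epsilon$ this is (\ref{twostate}). For a stationary input, the infimum of $-\langle\ln\hat\epsilon\rangle$ over $l$ and $\hat\epsilon$ is the entropy rate. Distributions $\epsilon$ or $p$ with zero entries are obtained as limits.

\section{Proof of the master FT and its one-way special cases}
\label{s2}

We record a trajectory through its initial internal state, the symbols $x_R$, and its moves with their times. Cells outside $R$ affect no rate along the trajectory, so they can be summed out. The record has the probability density
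\begin{equation}
P_0\,\mathcal P(x_R)\prod_{\rm jumps}k(z_{t-},z_t)\,e^{-\int\lambda_tdt}.
\end{equation}
Reversing it in time and shifting its new starting point to the origin gives another record, with initial symbols $y_R$. This map is a bijection that preserves the measure on the jump times. The auxiliary process starts with a uniform internal state and has bounded rates. It assigns to the reversed record the density
\begin{equation}
M^{-1}\mathcal Q(y_R)\prod_{\rm jumps}\overline k_t(z_t,z_{t-})\,e^{-\int\overline\lambda_tdt}.
\end{equation}
This density is normalized because each draw and each rate depends only on what the auxiliary process has already generated. The ratio of the two densities is $e^\Omega$. Hence $\langle e^{-\Omega}\rangle$ is the auxiliary probability of the set of reversed possible records. This proves (\ref{ft}), and Jensen's inequality gives $\langle\Omega\rangle\ge0$.

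The motion does not depend on $x_i$ until cell $i$ is covered. The event $i\in R$ is therefore independent of $x_i$. For independent draws from $p$, it follows that
\begin{equation}
\langle\ln\mathcal P(x_R)\rangle=-rH(\epsilon),\quad
\langle\ln\mathcal Q(y_R)\rangle=-rH(p).
\label{wald}
\end{equation}

The model of \cite{bara14} has $d=1$ and a window of one bit. In one distinguished internal state, the head hops forward with rate $\gamma$, and these hops are not counted in $S_m$. We let the auxiliary head hop backward from that state with rate $\gamma$ and keep all other rates. The escape rates and the hop terms in (\ref{omega}) then cancel. Draws from $\epsilon$ give $\dot s\ge0$, and draws from $p$ give (\ref{old}). The third law of \cite{bara14}, with $H(p)$ replaced by $H(q)$ and $q=p+\epsilon-2p\epsilon$, follows if each drawn bit differs from the bit just left with probability $q$.

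Finally, we draw from $p$ and let the auxiliary head leave a symbol $x$ with rate $\gamma\epsilon(x)/p(x)$. In the distinguished state the symbol has the stationary distribution $p$, so the escape rates cancel on average. Each hop contributes $-D_{KL}(\epsilon||p)$ on average. The result is $\dot s_1\ge uD_{KL}(\epsilon||p)$, the inequality of \cite{shir16}, which was obtained there from the partial entropy production \cite{shir15}.

\section{The cost of reaching fresh cells}
\label{s3}

We compare one observable along the hops in both directions of time, in the spirit of the forward-backward decomposition of Lyons and Zheng \cite{lyon88}. Let $R_t$ be the set of cells covered during $[t,T]$, and let
\begin{equation}
\xi_t(e)\equiv\sum_{i\in R_t}[\phi(i-n_t)-\phi(i-n_t-e)].
\end{equation}
The terms in brackets sum to zero over the whole lattice, so $|\xi_t|\le V$. Let $e_t$ be the displacement in a hop at time $t$, and let $k_t(e)$ be the total rate of hops by $e$ out of $z_t$. We define
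\begin{align}
X&\equiv\Big\langle\sum_{\rm hops}\xi_t(-e_t)\Big\rangle,\nonumber\\
Y&\equiv\Big\langle\int_0^Tdt\sum_ek_t(e)\xi_t(e)\Big\rangle,
\end{align}
and bound $X$, $X+Y$, and $X-Y$ in turn.

The quantity $Z_t\equiv\sum_{i\in R_t}\phi(i-n_t)$ changes only at hops. The cells in $R_{t-}\setminus R_t$ lie in the window just before the hop, where $\phi=1$. Hence $Z_t-Z_{t-}=\xi_t(-e_t)-|R_{t-}\setminus R_t|$. Summing over all hops and using $Z_T=|R_T|=|\Lambda|$, we obtain
\begin{equation}
X=r-\langle Z_0\rangle,\qquad0\le Z_0\le\sum_i\phi(i).
\label{X}
\end{equation}

Next, let $h_i(z,t)$ be the probability of $i\in R_t$ given $z_t=z$. By the Markov property, the indicator of $i\in R_t$ can be replaced by $h_i(z_t,t)$ in both $X$ and $Y$. The time integral in $Y$ then equals, on average, a sum over the hops evaluated in the state before the hop. With $\Delta\phi_i\equiv\phi(i-n_t)-\phi(i-n_{t-})$,
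\begin{align}
X&=\Big\langle\sum_{\rm hops}\sum_ih_i(z_t,t)\Delta\phi_i\Big\rangle,\nonumber\\
Y&=-\Big\langle\sum_{\rm hops}\sum_ih_i(z_{t-},t)\Delta\phi_i\Big\rangle.
\end{align}
Thus $X+Y=\langle\sum_{\rm hops}\sum_i\Delta h_i\Delta\phi_i\rangle$, where $\Delta h_i$ is the jump of $h_i$.

Let $\mathcal L$ be the generator of the dynamics. The function $f\equiv1-h_i$ vanishes when cell $i$ is covered, and otherwise obeys $(\partial_t+\mathcal L)f=0$. Therefore $f(\partial_t+\mathcal L)f=0$ everywhere, and $(\partial_t+\mathcal L)f^2=\sum_{z'}k(z,z')[f(z')-f(z)]^2$. Integration gives
\begin{align}
\Big\langle\sum_{\rm jumps}(\Delta h_i)^2\Big\rangle&=\langle f(z_T,T)^2\rangle-\langle f(z_0,0)^2\rangle\nonumber\\
&\le2\langle h_i(z_0,0)\rangle .
\end{align}
The right hand side sums over $i$ to $2r$. Since $\sum_i(\Delta\phi_i)^2=2\mathcal E$ in every hop, the Cauchy-Schwarz inequality yields
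\begin{equation}
X+Y\le2\sqrt{\mathcal ErN}.
\label{sum}
\end{equation}

The last step uses the FT. We draw the symbols from $p$, take $\overline k_t=k\exp[c+F\xi_t(e)/V]$ for hops by $e$, and take $\overline k_t=k$ otherwise, with real constants $c$ and $F$. This choice is allowed because $R_t$ is the set of cells that the auxiliary process has already covered. With (\ref{wald}) and $P_0\le1$, the inequality $\langle\Omega\rangle\ge0$ implies
\begin{equation}
\Sigma\ge(c+1)N+\frac{FX}V-e^c\Big\langle\int dt\sum_ek_t(e)e^{F\xi_t(e)/V}\Big\rangle .
\end{equation}
By convexity, $e^{Fx}\le\cosh F+x\sinh F$ for $|x|\le1$. We introduce $\alpha\equiv X/(NV)$ and $\beta\equiv Y/(NV)$, both in $[-1,1]$, and maximize over $c$. The result is
\begin{equation}
\Sigma/N\ge F\alpha-\ln(\cosh F+\beta\sinh F).
\label{tilt}
\end{equation}
The second derivative of the logarithm with respect to $F$ is at most one, so the logarithm is at most $\beta F+F^2/2$. The choice $F=\alpha-\beta$ gives $\Sigma\ge N(\alpha-\beta)^2/2$, i.e.,
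\begin{equation}
X-Y\le V\sqrt{2N\Sigma}.
\label{diff}
\end{equation}
Adding (\ref{sum}) and (\ref{diff}) and using (\ref{X}) proves (\ref{finite}), and with it (\ref{main}).

For $d=1$, let $\phi$ fall linearly to zero over $L$ cells on each side of $\Lambda$. Then $V=1$ and $\mathcal E=1/L$. For $T\to\infty$, (\ref{X}) gives $\alpha\to\nu\equiv u/a$, and (\ref{sum}) gives $\limsup\beta\le-\nu+2\sqrt{\nu/L}$. We insert both into (\ref{tilt}) with $F\ge0$ and let $L\to\infty$, which leads to
\begin{equation}
\dot s_1/a\ge F\nu-\ln(\cosh F-\nu\sinh F).
\end{equation}
Since $\dot s_1$ is finite, $\nu<1$. For $F=2\artanh\nu$ the logarithm vanishes, which proves (\ref{one}).

The independence of the initial symbols entered only through (\ref{wald}). For a stationary ergodic tape with entropy rate $h_{\rm in}$, it therefore suffices to show that $\langle\ln\mathcal P(x_R)+h_{\rm in}|R|\rangle\le o(T)$. The number of hops is dominated by a Poisson variable, and $\ln\mathcal P\le0$. We may thus assume $R\subset[-CT,CT]$ for a large constant $C$. We round the ends of the interval $R$ inward to multiples of $\lfloor\eta T\rfloor$ and call the result $I$. Then $\mathcal P(x_R)\le\mathcal P(x_I)$ and $|R|\le|I|+2\eta T$. The number of possible intervals $I$ is bounded as $T\to\infty$. For each of them, $\langle|\ln\mathcal P(x_I)+h_{\rm in}|I||\rangle=o(T)$ by McMillan's theorem \cite{mcmi53}. Letting $\eta\to0$ completes the argument.

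For $d\ge2$, we use $2\sqrt{\mathcal ErN}\le r+\mathcal EN$ in (\ref{finite}). For $\dot s_1\le\sigma a$ this gives
\begin{equation}
u/a\le\mathcal E+V\sqrt{2\sigma}.
\label{simple}
\end{equation}
The second line of (\ref{high}) follows by letting $\sigma\to0$ at fixed $\phi$. For one cell, the Dirichlet principle identifies $\inf\mathcal E$ with the escape probability of the simple random walk \cite{doyl84}.

For $d=2$, let $\Lambda$ lie in a disk of radius $\ell\ge1$, and let $\phi(i)$ be $\ln(L/|i|)/\ln(L/\ell)$, cut off at $0$ and $1$. Comparison with the integral of $(\partial_1\phi)^2/2$ gives $\mathcal E=[\pi+o(1)]/(2\ln L)$. Each lattice row that meets the support contributes at most one to $V$, so $V\le2L+1$. With $L=\sigma^{-1/2}/\ln^2(1/\sigma)$, (\ref{simple}) becomes the first line of (\ref{high}).

\section{Comparison with a biased random walk}
\label{s4}

The following argument divides by a hitting probability, as in the variational method of Donsker and Varadhan \cite{dons75}. A Dirichlet principle for driven chains has been given in \cite{gaud14}. In this section, $\phi\ge0$ is any finitely supported function with $\phi(0)=1$, and $c_e\equiv\sum_i\phi(i)\phi(i+e)$. We first replace $\mathbb Z^d$ by a large torus, which makes the state space finite.

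Let $h_i(z)$ now be the probability that the head reaches $i$ before an independent exponential time with rate $\mu$. The function $(\mu-\mathcal L)h_i$ is non-negative and vanishes unless $n=i$, where $h_i=1$. We average the distribution of $z_t$ with the weight $\mu e^{-\mu t}$ and call the result $P_\mu$. The master equation gives $\sum_zP_\mu(\mu-\mathcal L)h_i=\mu\langle h_i(z_0)\rangle$. Summed over $i$, this equals $\mu r_\mu$, where $r_\mu$ is the same time average of $r$. With $\tilde h_i\equiv h_i+\eta$ and $\eta>0$, it follows that
\begin{align}
\frac{\mu r_\mu}{1+\eta}&\le\sum_{i,z}P_\mu(z)\phi(i-n)^2\frac{(\mu-\mathcal L)\tilde h_i(z)}{\tilde h_i(z)}\nonumber\\
&=\mu c_0+\sum_m\Phi_m(c_0-\omega_m).
\end{align}
Here $m$ labels the transitions $z\to z'$ up to translations, $\Phi_m$ is the flux of $m$ under $P_\mu$, and $\omega_m\equiv\sum_i\phi(i-n)^2\tilde h_i(z')/\tilde h_i(z)$.

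Let $m$ have displacement $e$ and reverse $\bar m$. The Cauchy-Schwarz inequality gives $\omega_m\omega_{\bar m}\ge c_e^2$, so that $\Phi_m\omega_m+\Phi_{\bar m}\omega_{\bar m}\ge2c_e\sqrt{\Phi_m\Phi_{\bar m}}$. We sort the transitions into $d$ classes by their axis. Those without displacement go into the first class, which is allowed since $c_0\ge c_{e_1}$. Let $b_j$ and $b_j\rho_j$ be the sums of $\Phi_m$ and of $\sqrt{\Phi_m\Phi_{\bar m}}$ over class $j$. For $\eta\to0$ we obtain
\begin{equation}
\mu r_\mu\le\mu c_0+\sum_jb_j(c_0-\rho_jc_{e_j}).
\label{picone}
\end{equation}

We define $\psi$ by $\psi(1/\cosh\theta)\equiv2\theta\tanh\theta$. A pair of opposite fluxes with ratio $e^{2\theta}$ and unit sum has twice its geometric mean equal to $1/\cosh\theta$, and it produces entropy at the rate $\psi$. The function $\psi$ is convex, since $\psi'=-2(\cosh\theta+\theta/\sinh\theta)$ decreases with $\theta>0$. Jensen's inequality thus gives
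\begin{equation}
\sum_jb_j\psi(\rho_j)\le\sum_m\Phi_m\ln(\Phi_m/\Phi_{\bar m}).
\label{jensen}
\end{equation}
The right hand side is convex in the fluxes, so it is at most the time average of its instantaneous value. The integral of that value up to time $t$ is $\langle S_m\rangle$ plus the change in the Shannon entropy of the state seen from the head. By Gibbs' inequality, this change is at most $\ln M+\langle\sum_{i\in R}\ln[\epsilon(x_i)/\epsilon(y_i)]\rangle$.

We now let the torus grow and then let $\mu\to0$, along sequences on which $b_j$ and $\rho_j$ converge. The first limit reproduces the averages on $\mathbb Z^d$, since the two processes agree until the number of hops reaches half the side of the torus. In the second limit the weighted averages become long-time rates. Hence $\sum_jb_j=b$ and $\sum_jb_j\psi(\rho_j)\le\dot s$. The rates $\gamma_j^\pm\equiv b_j[1\pm(1-\rho_j^2)^{1/2}]/2$ therefore satisfy the first line of (\ref{walk}).

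In terms of the Fourier transform $\hat\phi$, (\ref{picone}) becomes $u\le\int\Gamma|\hat\phi|^2d^d\vartheta/(2\pi)^d$. We choose $\hat\phi\propto1/(\Gamma+\eta)$. This $\phi$ is non-negative and summable, so it can be approximated by truncation. It gives $1/u\ge\int(\Gamma+\eta)^{-1}d^d\vartheta/(2\pi)^d$, and $\eta\to0$ proves the second line of (\ref{walk}).

\section{Optimal machines and maximum power}
\label{s5}

For $d=1$, (\ref{one}) and $H(p)\le\ln K$ give $\dot w/a\le(g-F)\tanh(F/2)$ with $F=2\artanh(u/a)$. The maximum lies at $g-F=\sinh F$ and equals $\cosh F-1$. The two state head with uniform $p$ approaches it, which proves (\ref{w1}) and the first line of (\ref{power}).

For $d\ge2$, any machine with $\dot w\ge0$ has $\dot w\le gu$ and $\dot s_1\le gu\le ga$. Equation (\ref{high}) with $\sigma=g$ then gives the upper bounds in (\ref{power}).

For the lower bounds, we use walkers with constant hopping rates, as in \cite{spin18}. Such a walker finds fresh cells at a rate equal to the inverse of its mean total time at the origin \cite{spit76}. A closed path has equally many steps in the two directions of each axis, so its weight depends on the rates only through $\gamma_j^+\gamma_j^-$ and the escape rate. A Fourier transform then gives $u=u_\gamma$.

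For $d\ge3$, the unbiased walker has $u_\gamma=C_da$ and $\dot s_\gamma=0$. For $d=2$, we take $\gamma_1^\pm=a(1\pm\delta)/4$ and $\gamma_2^\pm=a/4$. Then $\Gamma\simeq a(\delta^2+|\vartheta|^2)/4$ for small $\delta$ and $\vartheta$, so that
\begin{equation}
\dot s_\gamma\simeq a\delta^2,\qquad u_\gamma\simeq\pi a/\ln(1/\delta^2).
\end{equation}
A walker that leaves the cells untouched has $\dot s_1=\dot s=\dot s_\gamma$. Hence (\ref{high}) and (\ref{walk}) are attained.

To extract work, we let the covered symbol be redrawn from a positive distribution $q$ with rate $\kappa$. The heat associated with cell $i$ adds up to $\ln[q(y_i)/q(x_i)]$. A fraction $\chi\ge\kappa/(\kappa+a)$ of the visited cells is redrawn at least once, independently of the symbols. Therefore
\begin{equation}
\dot w=\chi u_\gamma g_q-\dot s_\gamma,\quad g_q\equiv\sum_x[\epsilon(x)-q(x)]\ln q(x).
\end{equation}
For bits, the current is $J=\chi u_\gamma(q-\epsilon)$, which is the linear response for $d\ge3$ mentioned in the main text. We take $\kappa\to\infty$, and for $d=2$ we set $\delta^2=g/\ln^2(1/g)$. This reproduces (\ref{power}) multiplied by $g_q/g$. For weakly biased bits, taking $q$ halfway between $\epsilon$ and $1/2$ gives $g_q/g\to1/2$.

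For a dilute memory, let $\epsilon$ give weight $c$ to the symbol $0$ and spread the weight $1-c$ uniformly over all $K$ symbols. We adjust $c$ such that the free energy is $g$. Then $g\le c\ln K\le g+\ln2$, so $c\to0$ for $K\to\infty$. Let $q$ be of the same form with $c^2$ in place of $c$. We obtain
\begin{align}
g_q&=(c-c^2)(1-1/K)\ln[1+Kc^2/(1-c^2)]\nonumber\\
&\ge(1-c)(1-1/K)(g+2c\ln c),
\end{align}
and the last expression tends to $g$. This completes the proof of (\ref{power}).

On the same memory, (\ref{usual}) gives $\dot w\le u[g-\ln(1-c)]-\dot s$ for every two-way machine. By (\ref{walk}), the power at fixed $b$ is then at most $\max_\gamma(gu_\gamma-\dot s_\gamma)$ for $K\to\infty$. To approach this value, we remove from the above walker all transitions between two non-zero symbols, which leaves the work unchanged. The remaining rewrites occur at a rate of at most $2\kappa\epsilon(0)$, which vanishes for $K\to\infty$. Hence $b\to a$, and letting $\kappa\to\infty$ afterwards attains the bound.

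\end{document}
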